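\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\claimproof}[1]{\smallskip{\it Proof of Claim #1.}}
\newcommand{\claimend}{\hfill$\bigtriangledown$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Periodic boundary values of the defocusing NLS equation]{Periodic boundary values of the defocusing nonlinear Schr\"odinger equation: A short proof via the Schur algorithm}
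\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing nonlinear Schr\"odinger (NLS) equation on the half-line with eventually periodic Dirichlet and Neumann values. A theorem of Lenells describes such boundary values in terms of a monodromy matrix and, if certain residues are small, constructs the corresponding solutions. We give a short and self-contained proof of this theorem. The Floquet solution of the $t$-part turns out to be a matrix polynomial times an exponential, and the Darboux recursion which builds the solution turns out to be the Schur algorithm. Consequently no existence theory for Riemann--Hilbert problems is needed, and the smallness assumption can be dropped.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15, 30E05.}

\noindent{\small{\sc Keywords}: Initial-boundary value problem, periodic boundary values, Darboux transformation, Schur algorithm.}

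\section{Introduction}

A long medium which is driven periodically at one end is modeled by an initial-boundary value problem on the half-line with time-periodic data. For an integrable equation such a problem can be approached with the unified transform of Fokas \cite{F1997, FIS2005}. The transform uses both the Dirichlet and the Neumann value, although only one of them can be prescribed. One therefore needs to know which pairs of periodic functions can occur as boundary values for large times. This question was studied in \cite{BIK2009, BKS2009} for the focusing NLS equation with single exponential data, and in \cite{LF} for general periodic data by means of Floquet theory. For the defocusing equation with asymptotically periodic values, see \cite{FLQ, Ladm}.

The subject of this paper is the defocusing NLS equation
\begin{align}\label{nls}
iu_t + u_{xx} - 2|u|^2u = 0, \qquad x > 0, \quad t > 0,
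\end{align}
with boundary values that are exactly periodic from some time on. Lenells \cite{L} proved that a quotient $Q^b(k)$, computed from these values, must be analytic and contractive in the upper half-plane. He also proved a converse, with an explicit formula for the solution, when two related functions have finitely many poles and one of them has small residues. His proof is the only one known to us. It obtains the necessary conditions from the global relation of \cite{LF} and the scattering theory of \cite{FIS2005}. For the converse, it solves a Riemann--Hilbert (RH) problem by a small norm argument, identifies the initial and boundary values through two further RH problems, and finally reduces the first problem to a Darboux recursion.

We start from the recursion instead. Our proof of the converse rests on three observations.
\begin{enumerate}[(i)]
\item The periodic factor of the Floquet solution of the $t$-part is a monic matrix polynomial in $k$. This follows from Liouville's theorem, because periodicity allows us to estimate it either forwards or backwards in time.
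\item The ratio of two entries of this polynomial is a contractive analytic function which interpolates the Darboux data. The recursion is the Schur algorithm for this function, so by Schwarz's lemma it cannot break down for $x \geq 0$, whatever the size of the residues.
\item One division argument gives both the Lax pair and the boundary values.
\end{enumerate}
Decay in $x$ is then visible from the formula, and the solution of the RH problem can be written down. We also prove the necessary conditions and the uniqueness of the solution directly.

Several ingredients are not new. The conclusions of Claims 1 and 2 below, and the triangular factors in Claim 7, are from \cite{L}. Lemmas \ref{asymlemma} and \ref{jostlemma} are standard (cf.\ \cite{FIS2005, LF}) and are proved for completeness. The algorithm in (ii) is that of Schur \cite{Schur} and Nevanlinna \cite{Nev}. The recursion appears in \cite{FI1996}, and the derivation of a Lax pair by polynomial division is the usual dressing argument, see e.g.\ \cite{NM}. Our uniqueness proof is modeled on Bennewitz's proof of the local Borg--Marchenko theorem \cite{Ben}. The closest other work comes from Weyl theory. Rational contractive Weyl functions are known to produce explicit nonsingular potentials on the half-line, by way of realization theory and an algebraic Riccati equation \cite{FKRS, GKS}. Moreover, Sakhnovich \cite{Sak} recovered the Weyl function, and with it the solution, from the boundary values when the solution is bounded on half-strips. We do not use these results.

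\section{Main results}

\begin{definition}\label{soldef}
We call a smooth function $u:[0,\infty)^2 \to \C$ a {\it solution of the NLS in the quarter plane} if it satisfies (\ref{nls}), if $u(\cdot,t)$ lies in the Schwartz class $\mathcal{S}([0,\infty))$ for every $t \geq 0$, and if $\|u(\cdot,t)\|_{L^1} = O(t)$ as $t \to \infty$.
\end{definition}

\begin{definition}
We call a pair $\{g_0^b, g_1^b\}$ of smooth functions {\it eventually admissible} if some solution of the NLS in the quarter plane satisfies
\begin{align}\label{bv}
u(0,t) = g_0^b(t), \qquad u_x(0,t) = g_1^b(t)
\end{align}
for all large $t$, and {\it admissible} if (\ref{bv}) can be achieved for all $t \geq 0$.
\end{definition}

Equation (\ref{nls}) is the compatibility condition of the Lax pair
\begin{align}\label{lax}
\phi_x = X\phi, \qquad \phi_t = Y\phi,
\end{align}
where $\sigma_3 = \diag(1,-1)$ and
$$X = -ik\sigma_3 + U, \qquad Y = 2kX + i\sigma_3(U_x - |u|^2I), \qquad U = \begin{pmatrix} 0 & u \\ \bar{u} & 0\end{pmatrix}.$$
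Fix smooth functions $g_0^b, g_1^b$ of period $\tau = 2\pi/\omega > 0$, extended periodically to $\R$. Let $Y^b(t,k)$ be the matrix $Y$ with $(u,u_x)$ replaced by $(g_0^b, g_1^b)$, and define
$$\psi_t = Y^b\psi, \qquad \psi(0,k) = I, \qquad Z(k) = \psi(\tau,k), \qquad G = (\tr Z)^2 - 4.$$
The spectral functions of \cite{L, LF} that we need are
\begin{align}\label{QPA}
Q^b = \frac{-2Z_{12}}{Z_{11} - Z_{22} - \sqrt{G}}, \qquad P^b = -\frac{Z_{21}}{\sqrt{G}}, \qquad (A^b)^2 = -\frac{Z_{11} - Z_{22} - \sqrt{G}}{2\sqrt{G}}.
\end{align}
As in \cite{LF}, the root satisfies $\sqrt{G} \sim 2i\sin(2k^2\tau)$. We impose this as $k \to \infty$ along the ray $\ell = e^{i\pi/4}\R_+$ and continue analytically from there.

We next recall the RH problem of \cite{L}. It involves the phase $\theta = kx + 2k^2t$ and the function
\begin{align}\label{hdef}
h(k) = -P^b(k)\exp\bigg(\frac{1}{\pi i}\int_\R \frac{\log(1 - |Q^b(s)|^2)}{s-k}\,ds\bigg), \qquad k \in \C_+ = \{\im k > 0\},
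\end{align}
whose values on $\R$ are its limits from above. Deform a bounded part of $i\R_+$ so that it becomes a piecewise smooth curve passing to the left of the poles of $h$. Let $\Gamma$ be the union of this curve, its complex conjugate, and $\R$. Then $\Gamma$ divides the plane into deformed quadrants $\D_1, \dots, \D_4$, and we orient it with $\D_1$ and $\D_3$ on the $+$ side. Put
$$J_1 = \begin{pmatrix} 1 & 0 \\ h(k)e^{2i\theta} & 1\end{pmatrix}, \qquad J_4 = \begin{pmatrix} 1 & \overline{h(\bar{k})}e^{-2i\theta} \\ 0 & 1 \end{pmatrix}.$$
Let $J$ equal $J_1$, $I$, $J_4^{-1}$, $J_4^{-1}J_1$ on $\bar{\D}_1 \cap \bar{\D}_2$, $\bar{\D}_2 \cap \bar{\D}_3$, $\bar{\D}_3 \cap \bar{\D}_4$, $\bar{\D}_4 \cap \bar{\D}_1$, respectively. The problem is to find $M$ with
\begin{align}\label{RH}
M(x,t,\cdot) \in I + \dot{E}^2(\C\setminus\Gamma), \qquad M_+ = M_-J \quad \text{a.e.\ on } \Gamma.
\end{align}
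Here $\dot{E}^2(\C \setminus \Gamma)$ is the Smirnoff class: its elements are analytic and have uniformly bounded $L^2$-norms on a sequence of curves exhausting each $\D_j$. The one fact about it that we quote is Cauchy's formula, $F(k) = \frac{1}{2\pi i}\int_\Gamma \frac{F_+(s) - F_-(s)}{s-k}\,ds$ for $F \in \dot{E}^2(\C\setminus\Gamma)$, see \cite{LCarleson}.

The following is Theorem 1 of \cite{L} without the assumption that the residues of $P^b$ are small.

\begin{theorem}\label{mainth}
Let $g_0^b$ and $g_1^b$ be smooth and $\tau$-periodic.

$(a)$ If the pair $\{g_0^b, g_1^b\}$ is eventually admissible, then:
\begin{enumerate}[\upshape ({A}1)]
\item $Q^b$ is analytic in $\C_+$ and extends continuously to $\bar{\C}_+$ together with all its derivatives.
\item There are constants $Q_j^b$ such that, for all $m \geq 1$ and $n \geq 0$,
$$\frac{d^n}{dk^n}\bigg(Q^b(k) - \sum_{j=1}^{m-1}\frac{Q_j^b}{k^j}\bigg) = O(k^{-m}) \quad \text{uniformly as $k \to \infty$ in $\bar{\C}_+$}.$$
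\item $\sup_\R |Q^b| < 1$.
\end{enumerate}

$(b)$ Conversely, assume {\upshape (A1)--(A3)}. Then $(A^b)^2$ and $P^b$ are meromorphic in $\C$. If they have finitely many poles, the following hold.
\begin{itemize}
\item The pair is admissible, and exactly one solution $u$ of the NLS in the quarter plane satisfies (\ref{bv}) for all $t \geq 0$.
\item For all $x,t \geq 0$ the RH problem (\ref{RH}) has exactly one solution $M$, and
\begin{align}\label{ulim}
u(x,t) = 2i\lim_{k\to\infty} kM_{12}(x,t,k).
\end{align}
\item Every pole of $P^b$ is simple and has the form $\pm\frac{i}{2}\sqrt{n\omega}$ with $n \in \{1,2,\dots\}$.
\item Let $k_1, \dots, k_N$ be the poles of $P^b$ in $\C_+$, let $h_j$ be the residue of $h$ at $k_j$, and put
\begin{align}\label{ddef}
d_j(x,t) = -h_j\frac{\prod_{l \neq j}(k_j - k_l)}{\prod_{l}(k_j - \bar{k}_l)}\,e^{2i(k_jx + 2k_j^2t)}.
\end{align}
Set $\hat{M}_0 = I$ and $\hat{M}_j = (kI + B_j)\hat{M}_{j-1}$. For all $x,t \geq 0$, the equations
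\begin{align}\label{rec}
\hat{M}_j(x,t,k_j)\begin{pmatrix} 1 \\ -d_j\end{pmatrix} = 0, \qquad \hat{M}_j(x,t,\bar{k}_j)\begin{pmatrix} -\bar{d}_j \\ 1\end{pmatrix} = 0
\end{align}
determine the matrices $B_1(x,t), \dots, B_N(x,t)$ one after another. With
$$\hat{M} = \hat{M}_N \diag\Big(\prod_j (k-k_j)^{-1}, \prod_j (k - \bar{k}_j)^{-1}\Big),$$
the solution of (\ref{RH}) is
\begin{align}\label{Mexplicit}
M = \hat{M}J_1 \text{ in } \D_1, \qquad M = \hat{M} \text{ in } \D_2 \cup \D_3, \qquad M = \hat{M}J_4 \text{ in } \D_4,
\end{align}
and
\begin{align}\label{uhat}
u(x,t) = 2i\lim_{k\to\infty} k\hat{M}_{12}(x,t,k) = 2i\sum_{j=1}^N (B_j(x,t))_{12}.
\end{align}
\end{itemize}
\end{theorem}

We prove Theorem \ref{mainth} in Section \ref{proof1sec}. In Section \ref{proof2sec} we deduce Theorem 2 of \cite{L}, without the classification from \cite{Ladm} that is used there.

\begin{theorem}[Single exponentials]\label{expth}
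Let $\alpha > 0$, $\nu \in \R$, and $c \in \C$. The pair $\{\alpha e^{i\nu t}, ce^{i\nu t}\}$ is eventually admissible exactly when $\nu > 0$ and $c = -\alpha\sqrt{\alpha^2 + \nu}$. In that case the only solution with these boundary values for all $t \geq 0$ is
\begin{align}\label{usinh}
u(x,t) = \frac{\sqrt{\nu}\,e^{i\nu t}}{\sinh(\sqrt{\nu}\,x + \delta)}, \qquad \sinh\delta = \frac{\sqrt{\nu}}{\alpha}.
\end{align}
\end{theorem}

\begin{remark}\label{limitremark}
The limit in (\ref{ulim}) may be taken through $\D_1 \cup \D_2 \cup \D_3$. If $(x,t) \neq (0,0)$, it may also be taken along any ray in the open fourth quadrant. The exception cannot be avoided, since $M_{12}(0,0,\cdot)$ vanishes identically in $\D_4$.
\end{remark}

\section{Proof of Theorem \ref{mainth}}\label{proof1sec}

\subsection{Preliminaries}
Let $e_1, e_2$ be the standard basis of $\C^2$ and write $f^*(k) = \overline{f(\bar{k})}$. We call a matrix function $F(k)$ {\it $*$-symmetric} if $F_{11} = F_{22}^*$ and $F_{21} = F_{12}^*$. This property is preserved by products and inverses. Since $X$ and $Y$ are $*$-symmetric and traceless, the normalized fundamental solutions of either equation in (\ref{lax}) are $*$-symmetric entire functions of $k$ with determinant $1$.

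\begin{lemma}\label{asymlemma}
Let $\Phi_x = X\Phi$ and $\Lambda_t = Y\Lambda$, with $\Phi = I$ at $x = 0$ and $\Lambda = I$ at $t = 0$, where any smooth functions may stand in the places of $u$ and $u_x$. For fixed $x$, and fixed $t$ of either sign,
$$\Phi = e^{-ikx\sigma_3} + O\big(k^{-1}e^{|x\im k|}\big), \qquad \Lambda = e^{-2ik^2t\sigma_3} + O\big(k^{-1}e^{2|t\im k^2|}\big)$$
uniformly as $k \to \infty$ in $\C$.
\end{lemma}

\begin{proof}
Let $T = I + \frac{\sigma_3U}{2ik} + \frac{U_x}{4k^2}$. Since $U$ and $U_x$ anticommute with $\sigma_3$ and $U^2 = |u|^2I$, both $XT + ikT\sigma_3$ and $YT + 2ik^2T\sigma_3$ are $O(k^{-1})$. Hence $T^{-1}\Phi$ and $T^{-1}\Lambda$ solve linear equations with coefficients $-ik\sigma_3 + O(k^{-1})$ and $-2ik^2\sigma_3 + O(k^{-1})$, respectively. Variation of constants, Gr\"onwall's inequality, and $T = I + O(k^{-1})$ give the result.
\end{proof}

The eigenvalues of $Z$ are $\rho^{\pm1} = \frac{1}{2}(\tr Z \pm \sqrt{G})$, and $Q^b = Z_{12}/(\rho - Z_{11})$. By Lemma \ref{asymlemma} and the choice of the root, both $\rho^{-1}$ and $Z_{11}$ equal $e^{-2ik^2\tau}(1 + O(k^{-1}))$ on $\ell$, where $e^{-2ik^2\tau} = e^{2\tau|k|^2}$. Thus, for large $k \in \ell$,
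\begin{align}\label{eig}
Z\begin{pmatrix} Q^b \\ 1\end{pmatrix} = \rho\begin{pmatrix} Q^b \\ 1\end{pmatrix}, \qquad \rho = e^{2ik^2\tau}(1 + O(k^{-1})).
\end{align}

\begin{lemma}\label{jostlemma}
Let $u \in \mathcal{S}([0,\infty))$. For $k \in \bar{\C}_+$, the system
\begin{align}\label{jost}
\mu_1' = -2ik\mu_1 + u\mu_2, \qquad \mu_2' = \bar{u}\mu_1
\end{align}
has a solution $\mu(x,k)$ which tends to $e_2$ as $x \to \infty$, and $\mu_1(0,k)/\mu_2(0,k)$ has the properties {\upshape (A1)--(A3)}.
\end{lemma}

\begin{proof}
On bounded continuous vector functions define
$$(Ky)(x) = -\int_x^\infty \diag(e^{2ik(s-x)},1)\,U(s)y(s)\,ds.$$
The power $K^m$ is an integral over $x < s_1 < \dots < s_m$, and $k$ enters each nonzero entry of the integrand through a single factor $e^{2ikr}$ with $0 \leq r \leq s_m$. Hence
$$\|\partial_k^nK^m\| \leq \|(2s)^nu(s)\|_{L^1}\frac{\|u\|_{L^1}^{m-1}}{(m-1)!}, \qquad k \in \bar{\C}_+, \quad m \geq 1.$$
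So $R = (I - K)^{-1}$ is analytic in $\C_+$, and $R$ and all its derivatives are bounded and continuous in $\bar{\C}_+$. Put $\mu = Re_2$.

Let $a_0 = 1$ and $b_0 = 0$, and define Schwartz functions $a_j, b_j$, $j \geq 1$, by
$$2ib_{j+1} = ua_j - b_j', \qquad a_{j+1} = -\int_x^\infty \bar{u}\,b_{j+1}\,ds.$$
The sum $\mu^{(m)} = \sum_{j=0}^m k^{-j}(b_j,a_j)^T$ satisfies (\ref{jost}) up to an extra term $-2ik^{-m}b_{m+1}$ on the right of the first equation. Therefore
$$\mu - \mu^{(m)} = -2ik^{-m}R\bigg(e_1\int_x^\infty e^{2ik(s-x)}b_{m+1}(s)\,ds\bigg),$$
and this function and all its $k$-derivatives are $O(k^{-m})$.

Finally, $(|\mu_2|^2 - |\mu_1|^2)' = -4(\im k)|\mu_1|^2 \leq 0$, so $|\mu_2|^2 \geq 1 + |\mu_1|^2$. We may therefore divide by $\mu_2$, which gives (A1) and (A2). As $\mu_2$ is bounded and $|\mu_1/\mu_2|^2 \leq 1 - |\mu_2|^{-2}$, we also get (A3).
\end{proof}

\subsection{Proof of $(a)$}
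Let $u$ be a solution satisfying (\ref{bv}) for large $t$. After translating $t$ by a multiple of $\tau$, we may assume that (\ref{bv}) and a bound $\|u(\cdot,t)\|_{L^1} \leq C(1+t)$ hold for all $t \geq 0$.

Fix $k \in \ell$ so large that (\ref{eig}) holds with $|\rho| < 1$ and that $2|k|^2 \geq C + 1$. Let $\phi$ be the solution of (\ref{lax}) with $\phi(0,0) = (Q^b(k),1)^T$. Then $\phi(0,t+\tau) = \rho\,\phi(0,t)$, so $\phi(0,t)$ is bounded. The vector $w = e^{i\theta}\phi$ satisfies
$$w_{1x} = uw_2, \qquad w_{2x} = 2ikw_2 + \bar{u}w_1, \qquad w_{1t} = -i|u|^2w_1 + (2ku + iu_x)w_2.$$
The first two equations give $\partial_x|w|^2 \leq 2|u||w|^2$, whence
$$|w(x,t)| \leq |\phi(0,t)|\,e^{-2|k|^2t + C(1+t)} \leq C'e^{-t}.$$
In particular, $\eta = u\bar{w}_1w_2$ is integrable over the quarter plane. The three equations also give $\eta_x = u_x\bar{w}_1w_2 + 2ik\eta + |u|^2|w|^2$, and hence
$$\partial_t|w_1|^2 = 8\re(k\eta) - 2\,\partial_x\im\eta.$$
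Take a real $\chi \in C_c^\infty(0,1)$ with integral $1$. Multiply the last identity by $\chi(x - x_0)$, integrate by parts in $x$, and then integrate over $t \geq 0$. We obtain
\begin{align}\label{flux}
\bigg|\int \chi(x - x_0)|w_1(x,0)|^2dx\bigg| \leq C''\int_0^\infty\!\!\int_{x_0}^{x_0+1}|\eta|\,dx\,dt \to 0, \qquad x_0 \to \infty.
\end{align}
Let $\mu$ be the solution which Lemma \ref{jostlemma} associates with $u(\cdot,0)$. At $t = 0$, the Wronskian $w_1\mu_2 - w_2\mu_1$ is independent of $x$. Since $w$ is bounded and $\mu \to e_2$, the function $w_1(x,0)$ converges to this constant, which vanishes by (\ref{flux}). Setting $x = 0$ gives $Q^b(k) = \mu_1(0,k)/\mu_2(0,k)$ for all large $k \in \ell$. Part $(a)$ now follows from Lemma \ref{jostlemma}.

\subsection{Proof of $(b)$}
Assume (A1)--(A3). We divide the argument into claims.

\claim{1} $\rho = e^{2ik^2\tau}$ and $\sqrt{G} = 2i\sin(2k^2\tau)$. In particular, the functions in (\ref{QPA}) are meromorphic in $\C$.

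\claimproof{1}
The formula $\rho = Z_{21}Q^b + Z_{22}$ extends $\rho$, and the eigenvalue equation in (\ref{eig}), to $\bar{\C}_+$. There $\rho \neq 0$, because $\det Z = 1$. For real $k$, the $*$-symmetric unimodular matrix $Z$ preserves the form $|v_2|^2 - |v_1|^2$, so (A3) gives $|\rho| = 1$. By reflection, $\rho$ extends to an entire function without zeros. Its order is at most $2$, since $\rho + \rho^{-1} = \tr Z$. By Hadamard's theorem, $\rho\,e^{-2ik^2\tau}$ is the exponential of a polynomial. It tends to $1$ along $\ell$, so it is identically $1$. Finally, $\sqrt{G} = \rho - \rho^{-1}$.
\claimend

From now on we assume that $(A^b)^2$ and $P^b$ have finitely many poles.

\claim{2} $Q^b$ is rational and vanishes at infinity.

\claimproof{2}
On the circles $2\tau|k|^2 = (n + \frac{1}{2})\pi$, the number $2k^2\tau$ stays at distance at least $\pi/2$ from $\pi\Z$, so $e^{2\tau|\im k^2|} = O(\sin(2k^2\tau))$. By Lemma \ref{asymlemma}, $P^b$ and $(A^b)^2 - 1$ are $O(k^{-1})$ on these circles. By the maximum principle, each of them equals the sum of its finitely many principal parts. The claim follows because $Q^b = (P^b)^*/(A^b)^2$.
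\claimend

Write $Q^b = q/p$ with coprime polynomials $p$ and $q$, where $p$ is monic of degree $N \geq 0$ and $\deg q < N$. By (A1), $p$ has no zeros in $\bar{\C}_+$. Put
$$W^0 = \begin{pmatrix} p^* & q \\ q^* & p\end{pmatrix}, \qquad \Delta = \det W^0 = pp^* - qq^*.$$
The polynomial $\Delta$ is monic of degree $2N$, and it is positive on $\R$ by (A3). Hence $\Delta = \Pi\,\Pi^*$, where $\Pi(k) = \prod_{j=1}^N(k - k_j)$ and $k_j \in \C_+$. The next claim shows that this notation agrees with that of the theorem.

\claim{3} The poles of $P^b$ are as stated in the theorem. The $k_j$ are distinct and are exactly the poles of $P^b$ in $\C_+$. Moreover,
\begin{align}\label{Phd}
P^b = \frac{pq^*}{\Delta}, \qquad h = -\frac{q^*\Pi^*}{p\,\Pi}, \qquad d_j(x,t) = \frac{q^*(k_j)}{p(k_j)}\,e^{2i(k_jx + 2k_j^2t)}.
\end{align}

\claimproof{3}
By (\ref{eig}), Claim 1, and $*$-symmetry,
\begin{align}\label{ZW}
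ZW^0 = W^0e^{-2ik^2\tau\sigma_3}.
\end{align}
Solving for $Z$ gives $Z_{21} = -\sqrt{G}\,pq^*/\Delta$, which is the first formula. So $P^b$ has no real poles. Its poles therefore lie among the nonreal zeros $\pm\frac{i}{2}\sqrt{n\omega}$ of $\sqrt{G}$, and they are simple because these zeros are. If $q^*(k_j) = 0$, then $\Delta(k_j) = 0$ and $p(k_j) \neq 0$ force $p^*(k_j) = 0$, contradicting coprimality. Thus $pq^*$ does not vanish at $k_j$, so $k_j$ is a pole of $P^b$ and a simple zero of $\Delta$.

The rational function $p/\Pi^*$ has an analytic logarithm $\lambda = O(k^{-1})$ in $\bar{\C}_+$, and $\log(1 - |Q^b|^2) = -\lambda - \lambda^*$ on $\R$. By Cauchy's formula, the exponential in (\ref{hdef}) equals $e^{-2\lambda} = (\Pi^*/p)^2$. This gives the formula for $h$. The formula for $d_j$ follows, since the quotient in (\ref{ddef}) is $\Pi'(k_j)/\Pi^*(k_j)$.
\claimend

Since $W^0\,(1, -q^*/p)^T = (\Delta/p, 0)^T$, we have
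\begin{align}\label{kernel}
W^0(k_j)\xi_j = 0, \quad W^0(\bar{k}_j)\tilde{\xi}_j = 0, \qquad \xi_j = \begin{pmatrix} 1 \\ -d_j(0,0)\end{pmatrix}, \quad \tilde{\xi}_j = \begin{pmatrix} -\overline{d_j(0,0)} \\ 1\end{pmatrix}.
\end{align}
We call a matrix polynomial {\it monic} if its leading coefficient is $I$.

\claim{4} For each $t$, the function $W^b(t,k) = \psi(t,k)W^0(k)e^{2ik^2t\sigma_3}$ is a monic polynomial in $k$ of degree $N$.

\claimproof{4}
The function $W^b$ is entire and $*$-symmetric. It is $\tau$-periodic in $t$, by (\ref{ZW}) and the relation $\psi(t+\tau,k) = \psi(t,k)Z(k)$. When $t\im k^2 \leq 0$, Lemma \ref{asymlemma} gives
$$W^be_2 = e^{-2ik^2t}\psi\begin{pmatrix} q \\ p\end{pmatrix} = \begin{pmatrix} e^{-4ik^2t}q \\ p \end{pmatrix} + O(k^{N-1}) = k^Ne_2 + O(k^{N-1}).$$
If $0 \leq t \leq \tau$, then for every $k$ one of the two times $t$ and $t - \tau$ meets the sign condition. So the estimate $W^be_2 = k^Ne_2 + O(k^{N-1})$ holds as $k \to \infty$ in $\C$, and Liouville's theorem applies. The first column follows by $*$-symmetry.
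\claimend

\claim{5} For all $x,t \geq 0$, each step of the recursion (\ref{rec}) has exactly one solution. The function $u$ defined by (\ref{uhat}) is smooth and $\tau$-periodic in $t$. Together with all its derivatives, it decays exponentially as $x \to \infty$, uniformly in $t$.

\claimproof{5}
On $\R$ we have $|W^b_{22}|^2 - |W^b_{21}|^2 = \Delta > 0$. The zeros of the monic polynomial $W^b_{22}(t,\cdot)$ move continuously with $t$, never meet $\R$, and lie below $\R$ at $t = 0$. Hence they always lie below $\R$. Fix $x,t \geq 0$ and put
$$f(k) = e^{2ikx}\,\frac{W^b_{21}(t,k)}{W^b_{22}(t,k)}.$$
The maximum principle, applied to the rational factor, gives $\sup_{\C_+}|f| < 1$. By (\ref{kernel}), $W^b(t,k_j)$ annihilates $(1,-d_j(0,t))^T$, so $f(k_j) = d_j(x,t)$.

Call an analytic function $v:\C_+ \to \C^2$ {\it positive} if $v_1$ has no zeros and $\sup|v_2/v_1| < 1$. We show by induction that $\hat{M}_j$ is well defined and $*$-symmetric, and that
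$$v^{(j)}(k) = \frac{\hat{M}_j(k)}{(k-k_1)\cdots(k-k_j)}\begin{pmatrix} 1 \\ -f(k)\end{pmatrix}$$
is analytic and positive. This is true for $j = 0$. If it is true for $j-1$, then $\hat{M}_{j-1}(k_j)(1,-d_j)^T$ is a nonzero multiple of $(1,-\gamma_j)^T$ for some $\gamma_j$ with $|\gamma_j| < 1$. By $*$-symmetry, $\hat{M}_{j-1}(\bar{k}_j)(-\bar{d}_j,1)^T$ is a nonzero multiple of $(-\bar{\gamma}_j,1)^T$. So (\ref{rec}) has the unique solution
\begin{align}\label{Bj}
kI + B_j = S\begin{pmatrix} k - k_j & 0 \\ 0 & k - \bar{k}_j\end{pmatrix}S^{-1}, \qquad S = \begin{pmatrix} 1 & -\bar{\gamma}_j \\ -\gamma_j & 1\end{pmatrix},
\end{align}
which is $*$-symmetric. The matrices $S^{\pm1}$ act on the ratio $v_2/v_1$ as automorphisms of the unit disk, so they preserve positivity. Thus $y = S^{-1}v^{(j-1)}$ is positive, and $y_2(k_j) = 0$. By Schwarz's lemma, multiplying $y_2/y_1$ by $(k - \bar{k}_j)/(k - k_j)$ does not increase its supremum norm. Hence
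$$v^{(j)} = S\Big(y_1, \ \frac{k - \bar{k}_j}{k - k_j}\,y_2\Big)^T$$
is positive, and the induction is complete.

Now regard the recursion as a function of $d = (d_1, \dots, d_N) \in \C^N$. The set of $d$ for which every step has the above form with $|\gamma_j| < 1$ is open, and the $B_j$ are smooth on it by (\ref{Bj}). This set contains every $d(x,t)$ with $x,t \geq 0$. It also contains $d = 0$, where all the $B_j$ are diagonal. So $u$ is a smooth function of $d$ which vanishes at $d = 0$. The remaining assertions follow because $d_j(x,t) = d_j(0,0)e^{-\sqrt{n_j\omega}\,x - in_j\omega t}$ with integers $n_j \geq 1$.
\claimend

\claim{6} The function $u$ satisfies (\ref{nls}), and it satisfies (\ref{bv}) for all $t \geq 0$.

\claimproof{6}
The polynomial $W = \hat{M}_N = k^N(I + W_1k^{-1} + W_2k^{-2} + \cdots)$ is $*$-symmetric, and $\det W = \Delta$ by (\ref{Bj}). By (\ref{rec}), the function $\Psi = We^{-i\theta\sigma_3}$ annihilates the constant vectors $\xi_j$ at $k_j$ and $\tilde{\xi}_j$ at $\bar{k}_j$.

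If an entire matrix function $F$ annihilates the same vectors at the same points, then $F\Psi^{-1} = F\adj(\Psi)/\Delta$ is entire. Indeed, the zeros of $\Delta$ are simple, so at each of them the kernel of $\Psi$ is a line, and this line contains the columns of $\adj\Psi$. We apply this remark three times.

First take $F = \Psi_x$. By Liouville's theorem,
$$\Psi_x\Psi^{-1} = (W_x - ikW\sigma_3)W^{-1} = -ik\sigma_3 + i[\sigma_3,W_1].$$
Since $u = 2i(W_1)_{12}$ and $W$ is $*$-symmetric, $i[\sigma_3,W_1] = U$. Thus $\Psi_x = X\Psi$, and the off-diagonal part of $W_1$ is $\frac{1}{2i}\sigma_3U$. The coefficient of $k^{N-1}$ in $W_x + ik[\sigma_3,W] = UW$ then shows that the diagonal part of $W_{1x}$ is $\frac{1}{2i}U\sigma_3U = -\frac{1}{2i}|u|^2\sigma_3$.

Next take $F = \Psi_t$. Liouville's theorem gives
$$\Psi_t\Psi^{-1} - 2kX = (W_t - 2kW_x)W^{-1} = -2W_{1x} = i\sigma_3(U_x - |u|^2I).$$
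So $\Psi$ solves both equations in (\ref{lax}), and $u$ satisfies (\ref{nls}).

Finally put $x = 0$ and take $F = \psi W^0$, which is allowed by (\ref{kernel}). The entire function $F\Psi^{-1} = W^bW^{-1}$ tends to $I$ by Claim 4. Hence $\Psi(0,t,k) = \psi(t,k)W^0(k)$. Differentiating in $t$ gives $Y(0,t,k) = Y^b(t,k)$, and the $(12)$ entry of this identity is (\ref{bv}).
\claimend

By Claims 5 and 6, $u$ is a solution in the sense of Definition \ref{soldef}, and the pair is admissible.

\claim{7} The function $M$ in (\ref{Mexplicit}) is the only solution of (\ref{RH}), and (\ref{ulim}) holds.

\claimproof{7}
The jump condition holds by the definition of $J$, and $\det M = 1$. By (\ref{Phd}), the two columns of $M$ in $\D_1$ are
$$\frac{1}{\Pi}\,W\begin{pmatrix} 1 \\ -e^{2i\theta}q^*/p\end{pmatrix} \qquad \text{and} \qquad \frac{1}{\Pi^*}\,We_2.$$
The singularities at the $k_j$ are removable by (\ref{rec}). By symmetry, so are those at the points $\bar{k}_j \in \D_4$. As $e^{2i\theta}$ is bounded in $\D_1$ and $e^{-2i\theta}$ is bounded in $\D_4$, the function $M - I$ is analytic off $\Gamma$, bounded, and $O(k^{-1})$. It therefore lies in $\dot{E}^2(\C\setminus\Gamma)$.

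If $M'$ is another solution, then $(M' - M)M^{-1}$ lies in $\dot{E}^2(\C\setminus\Gamma)$ and has no jump, so it vanishes by Cauchy's formula. Finally, $M_{12} - \hat{M}_{12}$ equals $\hat{M}_{11}h^*e^{-2i\theta}$ in $\D_4$ and vanishes elsewhere. This gives (\ref{ulim}) in the sense of Remark \ref{limitremark}.
\claimend

\claim{8} Any smooth solution $\tilde{u}$ of (\ref{nls}) on $[0,\infty)^2$ which satisfies (\ref{bv}) for all $t \geq 0$ equals $u$.

\claimproof{8}
Let $\Phi(x,t,k)$ and $\tilde{\Phi}(x,t,k)$ solve the $x$-parts for $u$ and $\tilde{u}$, with value $I$ at $x = 0$. The function $E = \tilde{\Phi}\Phi^{-1}$ is entire and $*$-symmetric, and Lemma \ref{asymlemma} gives $E = O(e^{2x|\im k|})$. Also $\det E = 1$, so $\|E\| \geq 1$.

Fix $(x,t)$. The boundary values of $u$ and $\tilde{u}$ agree, so $\Phi\psi$ and $\tilde{\Phi}\psi$ solve the respective Lax pairs. Hence
$$E(x,t+1,k) = \tilde{\Lambda}\,E(x,t,k)\,\Lambda^{-1},$$
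where $\Lambda$ and $\tilde{\Lambda}$ are the transfer matrices of the two $t$-parts from $(x,t)$ to $(x,t+1)$. Multiply this identity by $e^{4ik^2}$ and let $k \to \infty$ along $\ell$. The left-hand side tends to $0$, while $e^{2ik^2}\tilde{\Lambda} \to \diag(1,0)$ and $e^{2ik^2}\Lambda^{-1} \to \diag(0,1)$ by Lemma \ref{asymlemma}. Thus $E_{12} = o(\|E\|)$ at $(x,t)$.

By the same lemma, $e^{ikx}\Phi e_1$ and $e^{ikx}\tilde{\Phi}e_1$ both tend to $e_1$. The matrix $E$ maps the first of these vectors to the second, and $\adj E$ maps the second to the first. So $E_{11} - 1$, $E_{21}$, and $E_{22} - 1$ are $o(\|E\|)$ as well. Hence $\|E - I\| = o(\|E\|)$, which means that $E \to I$ along $\ell$.

Thus $E$ has exponential type and is bounded on $\R$, on $\ell$, and by symmetry on $\bar{\ell}$. These cut the plane into sectors of opening less than $\pi$. The theorems of Phragm\'en--Lindel\"of and Liouville give $E = I$. So $\tilde{\Phi} = \Phi$ for all $(x,t)$, and $\tilde{u} = u$. The proof of Theorem \ref{mainth} is complete.
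\hfill$\Box$

\section{Proof of Theorem \ref{expth}}\label{proof2sec}
Choose $\tau > 0$ with $\nu\tau \in 4\pi\Z$. Then $\psi = e^{i\nu t\sigma_3/2}e^{tL}$ and $Z = e^{\tau L}$, where
$$L = \begin{pmatrix} -i(2k^2 + \frac{\nu}{2} + \alpha^2) & 2\alpha k + ic \\ 2\alpha k - i\bar{c} & i(2k^2 + \frac{\nu}{2} + \alpha^2)\end{pmatrix}.$$
Thus $\rho = e^{i\Omega\tau}$, where $\Omega = 2k^2 + \frac{\nu}{2} + O(k^{-1})$ is a square root of
$$\det L = \Big(2k^2 + \frac{\nu}{2}\Big)^2 + 4\alpha k\im c + \alpha^2(\alpha^2 + \nu) - |c|^2.$$
If the pair is eventually admissible, Theorem \ref{mainth}$(a)$ and Claim 1 force $\Omega = 2k^2 + \frac{\nu}{2}$. This says that $c$ is real and $c^2 = \alpha^2(\alpha^2 + \nu)$. For any such $c$, the second row of $L(Q^b,1)^T = i\Omega\,(Q^b,1)^T$ gives
$$Q^b(k) = \frac{-i\alpha^2}{2\alpha k - ic}.$$
This function satisfies (A1)--(A3) exactly when $c < -\alpha^2$, that is, when $\nu > 0$ and $c = -\alpha\sqrt{\alpha^2 + \nu}$.

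In that case $p = k + \frac{i}{2}\sqrt{\alpha^2 + \nu}$, $q = -\frac{i\alpha}{2}$, and $\Delta = k^2 + \frac{\nu}{4}$. Equation (\ref{ZW}) shows that $P^b = pq^*/\Delta$ and $(A^b)^2 = (P^b)^*/Q^b$ are rational, so Theorem \ref{mainth}$(b)$ applies with
$$N = 1, \qquad k_1 = \frac{i\sqrt{\nu}}{2}, \qquad d_1 = \frac{\alpha\,e^{-\sqrt{\nu}\,x - i\nu t}}{\sqrt{\nu} + \sqrt{\alpha^2 + \nu}} = e^{-\delta - \sqrt{\nu}\,x - i\nu t}.$$
Formula (\ref{Bj}) with $\gamma_1 = d_1$ gives $u = 2i(B_1)_{12} = 2\sqrt{\nu}\,\bar{d}_1/(1 - |d_1|^2)$, which is (\ref{usinh}).
\hfill$\Box$

\end{document}
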